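\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{localoccupancy}{Local occupancy}
\newtheorem*{spatialmarkov}{Spatial Markov property}
\newtheorem*{llll}{Lopsided Lov\'asz local lemma}
\newtheorem*{standing}{Standing assumptions}
\newtheorem*{furtherstanding}{Further standing assumptions}

\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

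\title{A short proof that local occupancy implies colourability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Kang, Pirot and Sereni showed that a local condition on the hard-core model bounds the correspondence chromatic number of a graph.
Their proof controls the number of colours left at a vertex by sequential resampling, an adaptive coupling and two Chernoff bounds, and for this they had to strengthen their local occupancy condition from a mean to a quantile.
We replace that analysis by one application of linearity of expectation, which compares consecutive tail probabilities.
The result is a short proof of their theorem that quotes only the Lov\'asz local lemma.
It also shows that ordinary local occupancy suffices, which they left open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

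Molloy~\cite{Mol19}, sharpening a theorem of Johansson~\cite{Joh96}, proved that triangle-free graphs of maximum degree~$\Delta$ have list chromatic number at most $(1+o(1))\Delta/\log\Delta$.
His proof has two phases: find a partial colouring that leaves long lists with few conflicts, and then complete it.
Bernshteyn~\cite{Ber19} carried out the first phase with the lopsided local lemma and extended the result to correspondence colouring; see also~\cite{BKNP22,DJKP20}.

Davies, Kang, Pirot and Sereni~\cite{DKPS} combined this method with the analysis of the hard-core model in~\cite{DJPR18}.
They obtained a single colouring theorem that applies, among others, to graphs with an excluded cycle, with few triangles, or with bounded clique number.
The difficult step is to show that a random partial colouring very rarely leaves a vertex with few colours.
In a triangle-free graph, the events that different colours are lost are negatively correlated, and a Chernoff bound applies.
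With triangles this can fail~\cite[Subsec.~3.4]{DKPS}.
The revised version of~\cite{DKPS} therefore adapts an argument from~\cite{Mol19,Ber19,BKNP22}: the colour classes in a neighbourhood are resampled in turn, each step is assigned one of two types according to the history, and each type is coupled with its own Bernoulli sequence.

There are short proofs in special cases.
Hurley and Pirot~\cite{HP21} used the counting method of Rosenfeld~\cite{Ros20} for graphs whose neighbourhoods have bounded average degree; see also~\cite{BBCK23,Mar21} for triangle-free graphs.
These arguments use the sparsity of the neighbourhoods directly, and we know of no proof of the general theorem other than that in~\cite{DKPS}.
Here we give one in which the difficult step is a first moment calculation.

\subsection{Colouring via local occupancy}\label{sub:results}

The \emph{hard-core model} on a graph~$F$ at fugacity $\lam>0$ is the random independent set~$\bI$ that takes each value~$I$ with probability $\lam^{|I|}/Z_F(\lam)$, where $Z_F(\lam)$ is the sum of $\lam^{|I|}$ over all independent sets~$I$ of~$F$.
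Thus
\[
\Pr(\bI=\varnothing)=\frac1{Z_F(\lam)}
\qquad\text{and}\qquad
\EE|\bI|=\frac{\lam Z_F'(\lam)}{Z_F(\lam)}.
\]
For $p\in(0,1)$, let $Q_{F,p}(\lam)$ be the largest integer~$m$ with $\Pr(|\bI|\ge m)\ge p$.
The following definitions are from~\cite{DKPS}.
Subgraphs need not be induced and may have no vertices.

\begin{localoccupancy}
Let $\beta=(\beta_u)$ and $\gam=(\gam_u)$ be positive reals indexed by the vertices of a graph~$G$.
Then $G$ has \emph{local $(\beta,\gam)$-occupancy} at fugacity~$\lam$ if
\begin{equation}\label{eq:occ}
\beta_u\frac{\lam}{1+\lam}\frac1{Z_F(\lam)}+\gam_u\frac{\lam Z_F'(\lam)}{Z_F(\lam)}\ge1
\end{equation}
for all $u\in V(G)$ and all subgraphs~$F$ of $G[N(u)]$.
It has \emph{$p$-chromatic local $(\beta,\gam)$-occupancy} at fugacity~$\lam$ if, for all such $u$ and~$F$,
\begin{equation}\label{eq:chromatic}
\beta_u\frac{\lam}{1+\lam}\frac1{Z_F(\lam)}\ge1
\qquad\text{or}\qquad
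\gam_u\,p\,Q_{F,p}(\lam)\ge1.
\end{equation}
\end{localoccupancy}

Here is the main theorem of~\cite{DKPS}.
We write $d_u$ for the degree of~$u$, and recall correspondence colouring in Subsection~\ref{sub:structure}.

\begin{theorem}[{Davies, Kang, Pirot and Sereni~\cite[Thm.~13]{DKPS}}]\label{thm:DKPS}
Let $G$ have maximum degree $\Delta\ge2$ and $p$-chromatic local $(\beta,\gam)$-occupancy at fugacity~$\lam$.
Let $\iota\in(0,1)$ and $\ell\ge2\iota^{-2}\log(16\Delta^3)$.
Assume for all $u\in V(G)$ that $p\,\gam_ud_u\ge2\iota^{-2}\log(16\Delta^3)$ and that
\begin{equation}\label{eq:Zlarge}
Z_F(\lam)\ge8\Delta^4\quad\text{for all $F\subseteq G[N(u)]$ with $|V(F)|\ge\ell/8$.}
\end{equation}
Then $G$ is $k$-correspondence colourable whenever, for all~$u$,
\[
k_u\ge\frac1{1-\iota}\left(\frac{\lam\ell}{1+\lam}\beta_u+\gam_ud_u\right).
\]
\end{theorem}

Our argument has no use for the quantile or for the lower bound on~$\gam_ud_u$, and so it proves the following.

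\begin{theorem}\label{thm:main}
Let $\Delta\ge2$ be an integer, and let $G$ have maximum degree at most~$\Delta$ and local $(\beta,\gam)$-occupancy at fugacity~$\lam$.
Let $\iota\in(0,1)$ and $\ell\ge2\iota^{-2}\log(8\Delta^3)$, and assume~\eqref{eq:Zlarge} for all $u\in V(G)$.
Then $G$ is $k$-correspondence colourable whenever, for all~$u$,
\begin{equation}\label{eq:lists}
k_u\ge\frac1{1-\iota}\frac{\lam\ell}{1+\lam}\beta_u+\gam_ud_u.
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{thm:main} implies Theorem~\ref{thm:DKPS}.
Indeed, Markov's inequality gives $\lam Z_F'(\lam)/Z_F(\lam)\ge p\,Q_{F,p}(\lam)$, so~\eqref{eq:chromatic} implies~\eqref{eq:occ}, and the requirements on $\ell$ and~$k_u$ are weaker in Theorem~\ref{thm:main}.
The remark after~\cite[Thm.~13]{DKPS} explains that an earlier version of that theorem assumed only~\eqref{eq:occ} but was not correctly proved, and leaves open whether~\eqref{eq:occ} is enough.
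Theorem~\ref{thm:main} shows that it is.

The two-phase outline of our proof, its layers, and the estimate that uses~\eqref{eq:Zlarge} are taken from~\cite{Mol19,Ber19,DKPS}; we prove all of these steps in full.
The new step is Lemma~\ref{lem:ratio}, which replaces the resampling process, the coupling and both Chernoff bounds.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and records two standard tools.
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conc} comments on its use.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Graph structure}\label{sub:structure}

Graphs are finite and simple, and logarithms are natural.
We write $N^r[u]$ for the set of vertices of~$G$ within distance~$r$ of~$u$.

Correspondence colouring is due to Dvo\v{r}\'ak and Postle~\cite{DP18}.
A \emph{cover} $\sH=(L,H)$ of~$G$ is a graph~$H$, whose vertices we call \emph{colours}, with a partition of $V(H)$ into cliques $L(u)$, $u\in V(G)$, called \emph{lists}.
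The edges between distinct lists $L(u)$ and $L(v)$ must form a matching, which is empty unless $uv\in E(G)$.
An \emph{$\sH$-colouring} is an independent set of~$H$ that meets every list.
The graph~$G$ is \emph{$k$-correspondence colourable} if it has an $\sH$-colouring for every cover with $|L(u)|\ge k_u$ for all~$u$.
For $U\subseteq V(G)$ we put $L(U)=\bigcup_{u\in U}L(u)$.

The \emph{layer} of a colour $x\in L(u)$ is $\Lam(x)=N_H(x)\setminus L(u)$.
The matching condition has two consequences.
\begin{enumerate}[label=\upshape(L\arabic*)]
\item\label{itm:disjoint} The layers $\Lam(x)$, $x\in L(u)$, are pairwise disjoint subsets of $L(N(u))$.
\item\label{itm:subgraph} The layer of $x\in L(u)$ meets each list at most once, so $H[\Lam(x)]$ is isomorphic to a subgraph of $G[N(u)]$.
\end{enumerate}

Given an independent set~$I$ of~$H$, a vertex~$u$ is \emph{uncoloured} if $I\cap L(u)=\varnothing$, and a colour is \emph{free} if neither it nor any of its neighbours belongs to~$I$.

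\subsection{Probabilistic tools}\label{sub:prob}

\begin{spatialmarkov}
Let $\bI$ follow the hard-core model on~$H$, and let $A\subseteq V(H)$.
Given $\bI\setminus A$, the set $\bI\cap A$ follows the hard-core model on $H[A\setminus N_H(\bI\setminus A)]$ at the same fugacity.
\end{spatialmarkov}

\noindent
This holds because the possible values of $\bI\cap A$ are the independent sets~$S$ of that graph, and each has conditional probability proportional to~$\lam^{|S|}$.

\begin{llll}[\cite{ES91}, cf.~{\cite[Ch.~5]{AS16}}]
Let $B_1,\dots,B_m$ be events and let $4qD\le1$.
Suppose that each index~$i$ lies in a set $\Gamma(i)$ of at most~$D$ indices such that
\[
\Pr\Big(B_i\Bigm|\bigcap_{j\in S}\overline{B_j}\Big)\le q
\]
whenever $S$ is disjoint from $\Gamma(i)$ and the conditioning event has positive probability.
Then with positive probability no $B_i$ occurs.
\end{llll}

\section{The proof}\label{sec:main}

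\subsection{Main idea}\label{sub:ideas}

Sample the hard-core model on a cover, and let $\bX$ count the free colours of an uncoloured vertex~$u$.
Local occupancy gives one inequality for each $x\in L(u)$, and the sum of these is a lower bound $\EE\bX\ge\mu$, as in~\cite[Subsec.~3.4]{DKPS}.
But the inequality for~$x$ holds conditionally on everything outside the layer of~$x$.
Before summing, we may therefore restrict it to the event that fewer than~$j$ of the \emph{other} colours of~$u$ are free.
The same sum then gives
\[
\mu\,\Pr(\bX<j)\le j\,\Pr(\bX\le j),
\]
and multiplying these inequalities over~$j$ makes the lower tail of~$\bX$ exponentially small.

Leaving out one summand in this way is familiar from the Stein--Chen method~\cite{Che75}.
The passage from a recursion of this shape to a product bound is used by Arratia and Baxendale~\cite{AB15} for bounded size bias couplings.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

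\begin{standing}
Throughout, $G$ satisfies the hypotheses of Theorem~\ref{thm:main}, $\sH=(L,H)$ is a cover with $|L(u)|\ge k_u$ for all~$u$, and $\bI$ follows the hard-core model on~$H$ at fugacity~$\lam$.
Vertices with more than~$\Delta$ colours can be coloured greedily at the end, and deleting them preserves the hypotheses.
So we also assume that $|L(u)|\le\Delta$ for all~$u$.
\end{standing}

Say that $u$ is \emph{flawed} under an independent set of~$H$ if $u$ is uncoloured and
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{itm:short} $L(u)$ contains fewer than $\ell$ free colours, or
\item\label{itm:crowded} some free colour in $L(u)$ has at least $\ell/8$ free colours in its layer.
\end{enumerate}
The theorem is immediate from the next two lemmas.
The first is a standard argument going back to Alon~\cite{Alo88} and Reed~\cite{Ree99}.

\begin{lemma}\label{lem:phase2}
If no vertex is flawed under the independent set~$I$, then $I$ extends to an $\sH$-colouring.
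\end{lemma}

\begin{proof}
At each uncoloured vertex keep exactly $n=\lceil\ell\rceil$ free colours, and choose one of them uniformly and independently.
For each edge~$xy$ of~$H$ between kept colours in different lists, the bad event that both $x$ and~$y$ are chosen has probability $1/n^2$.
At most $2n\cdot\ell/8\le n^2/4$ such edges meet the list of~$x$ or of~$y$, and the event is independent of the family of events for all other edges.
By the local lemma some choice avoids every bad event, and we add it to~$I$.
\end{proof}

\begin{lemma}\label{lem:phase1}
With positive probability no vertex is flawed under~$\bI$.
\end{lemma}

This follows, as in~\cite{Ber19}, from a local estimate.

\begin{lemma}\label{lem:local}
For every vertex~$u$ and every possible value~$J$ of $\bI\setminus L(N(u))$,
\[
\Pr\big(u\text{ is flawed}\bigm|\bI\setminus L(N(u))=J\big)\le\frac1{4\Delta^3}.
\]
\end{lemma}

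\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
The event $B_v$ that $v$ is flawed is determined by $\bI\cap L(N^2[v])$.
Put $\Gamma(u)=N^3[u]$, so that
\[
|\Gamma(u)|\le1+\Delta+\Delta(\Delta-1)+\Delta(\Delta-1)^2\le\Delta^3.
\]
If $v\notin\Gamma(u)$, then $N^2[v]$ is disjoint from $N(u)$, and so $B_v$ is determined by $\bI\setminus L(N(u))$.
Averaging Lemma~\ref{lem:local} over~$J$ thus verifies the hypothesis of the local lemma with $q=1/(4\Delta^3)$ and $D=\Delta^3$.
\end{proof}

It remains to prove Lemma~\ref{lem:local}, which is trivial if $J$ meets $L(u)$.

\begin{furtherstanding}
Fix $u$ and~$J$ with $J\cap L(u)=\varnothing$, and from now on condition on $\bI\setminus L(N(u))=J$.
Let $\bX$ be the number of free colours in $L(u)$, and set
\[
t=\frac{\lam}{1+\lam}\beta_u
\qquad\text{and}\qquad
\mu=\frac{\ell}{1-\iota}.
\]
In this notation~\eqref{eq:lists} gives $|L(u)|-\gam_ud_u\ge t\mu$.
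\end{furtherstanding}

For $x\in L(u)$, put
\[
\bS_x=\bI\cap\Lam(x)
\qquad\text{and}\qquad
\bF_x=H[\Lam(x)\setminus N_H(\bI\setminus\Lam(x))].
\]
Since $u$ is uncoloured, $x$ is free exactly when $\bS_x=\varnothing$.
By~\ref{itm:disjoint}, our conditioning involves only colours outside $\Lam(x)$.
So, given $\bI\setminus\Lam(x)$, the set $\bS_x$ follows the hard-core model on~$\bF_x$.
By~\ref{itm:subgraph}, both \eqref{eq:occ} and~\eqref{eq:Zlarge} apply to~$\bF_x$, and~\eqref{eq:occ} reads
\begin{equation}\label{eq:layer}
1\le\EE\big[\,t\,\ind{\{x\text{ is free}\}}+\gam_u|\bS_x|\bigm|\bI\setminus\Lam(x)\big].
\end{equation}

\begin{lemma}\label{lem:ratio}
For every positive integer~$j$ we have $\Pr(\bX<j)\le(j/\mu)\,\Pr(\bX\le j)$.
\end{lemma}

\begin{proof}
Let $A_x$ be the event that fewer than~$j$ colours of $L(u)\setminus\{x\}$ are free.
The layers are disjoint, so $A_x$ is determined by $\bI\setminus\Lam(x)$.
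Multiplying~\eqref{eq:layer} by $\ind{A_x}$ and taking expectations gives
\[
\Pr(A_x)\le\EE\big[\,t\,\ind{\{x\text{ is free}\}}\ind{A_x}+\gam_u|\bS_x|\,\ind{A_x}\big].
\]
Now $\{\bX<j\}\subseteq A_x\subseteq\{\bX\le j\}$.
Moreover, if $A_x$ holds and $\bS_x\ne\varnothing$, then $x$ is not free and so $\bX<j$.
Hence
\[
\Pr(\bX<j)\le\EE\big[\,t\,\ind{\{x\text{ is free}\}}\ind{\{\bX\le j\}}+\gam_u|\bS_x|\,\ind{\{\bX<j\}}\big].
\]
Sum this over $x\in L(u)$.
Since $\sum_x\ind{\{x\text{ is free}\}}=\bX$ and $\sum_x|\bS_x|\le|\bI\cap L(N(u))|\le d_u$, we obtain
\[
|L(u)|\,\Pr(\bX<j)\le tj\,\Pr(\bX\le j)+\gam_ud_u\,\Pr(\bX<j).
\]
The lemma follows because $|L(u)|-\gam_ud_u\ge t\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We show that each of \ref{itm:short} and~\ref{itm:crowded} has probability at most $1/(8\Delta^3)$.

For~\ref{itm:short}, note that $\iota^2\mu\ge\iota^2\ell\ge2$, and so $\mu-\ell=\iota\mu\ge2$.
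Apply Lemma~\ref{lem:ratio} for $j=\lceil\ell\rceil,\dots,\lfloor\mu\rfloor$ in turn, and then use $z\le e^{z-1}$, to get
\[
\Pr(\bX<\ell)\le\prod_{\ell\le j\le\mu}\frac j\mu\le\exp\Big(-\sum_{\ell\le j\le\mu}\frac{\mu-j}{\mu}\Big).
\]
The summand decreases in~$j$, so the sum is at least
\[
\int_{\ell+1}^{\mu}\frac{\mu-s}{\mu}\,\mathrm ds
=\frac{(\iota\mu-1)^2}{2\mu}
\ge\frac{\iota^2\mu}2-\iota
=\frac{\iota^2\ell}2+\iota\Big(\frac{\iota^2\mu}2-1\Big)
\ge\frac{\iota^2\ell}2.
\]
Thus $\Pr(\bX<\ell)\le e^{-\iota^2\ell/2}\le1/(8\Delta^3)$.

For~\ref{itm:crowded}, if $x$ is free then the free colours in its layer are exactly the vertices of~$\bF_x$.
By~\eqref{eq:Zlarge},
\[
\Pr\big(\bS_x=\varnothing\text{ and }|V(\bF_x)|\ge\ell/8\big)
=\EE\left[\frac{\ind{\{|V(\bF_x)|\ge\ell/8\}}}{Z_{\bF_x}(\lam)}\right]
\le\frac1{8\Delta^4},
\]
and we take a union bound over the at most~$\Delta$ colours $x\in L(u)$.
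\end{proof}

This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:DKPS}.

\section{Concluding remarks}\label{sec:conc}

\subsection{Applying the theorem}

The factor $1/(1-\iota)$ in~\eqref{eq:lists} does not multiply $\gam_ud_u$, so one may simply fix $\iota=1/2$.
Then lists of size at least
\[
\frac{2\lam\ell}{1+\lam}\beta_u+\gam_ud_u
\]
suffice for any $\ell\ge8\log(8\Delta^3)$ that satisfies~\eqref{eq:Zlarge}.
Up to a factor~$2$ in the lower bound on~$\ell$, this is the statement that~\cite[Subsec.~3.4]{DKPS} obtains for triangle-free graphs from negative correlation.
The occupancy hypothesis is also the one used for fractional colouring in~\cite[Thm.~12]{DKPS}.
Separate estimates for quantiles, such as those in~\cite{DKPS,DT26}, are therefore not needed in order to apply Theorem~\ref{thm:main}.

\subsection{List colouring}

We applied \eqref{eq:occ} and~\eqref{eq:Zlarge} only to the graphs~$\bF_x$.
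If the cover arises from a list assignment, then each $\bF_x$ is isomorphic to an induced subgraph of $G[N(u)]$.
For list colouring it is thus enough to check both conditions on induced subgraphs.

\end{document}
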